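# SIGNATURES OF EVEN 4–MANIFOLDS WITH AMENABLE OR SOFIC FUNDAMENTAL GROUP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a smooth 4–manifold with even intersection form and non–zero signature satisfies the sharp inequality $\frac54|\tau|\le e-2$ unless its fundamental group is large. This implies the $\frac54$–conjecture for all amenable groups. We also prove the $L^2$–version of Furuta's inequality for all sofic groups, using a linear bound for the Betti numbers of spin fillings of 3–manifolds.

## 1. Introduction

This paper is about the restrictions which the fundamental group imposes on the signature of a 4–manifold. Unless stated otherwise, 4–manifolds are smooth, closed, connected and oriented. We call them *even* if their intersection form is even, and we write $\tau$ for the signature and $e$ for the Euler characteristic.

By the theorems of Donaldson [Do] and Furuta [Fu], a spin 4–manifold with non–zero signature satisfies
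$$\tfrac54|\tau(X)|\le b_2(X)-2. \tag{1}$$
The additive constant was improved in [HLSX]. The Enriques surface shows that (1) can fail for even manifolds which are not spin. For these one has the following

**Conjecture:** Every even 4–manifold $X$ satisfies $\frac54|\tau(X)|\le b_2(X)$.

Bohr [Bo] and Lee–Li [LL] showed that every even 4–manifold has a finite spin covering. They deduced this $\frac54$–conjecture when the 2–torsion of $H_1$ is cyclic, and Lee and Li also treated $\mathbb Z_2\oplus\mathbb Z_2$. Bohr proved it for finite and abelian fundamental groups. He also obtained the estimates $\frac54|\tau|\le e$ for groups which are not large, and $\frac54|\tau|\le b_2^{(2)}$ for residually finite groups. Here a group is *large* if a subgroup of finite index maps onto a free group of rank two. A proof of the full conjecture was proposed by Kim [Ki], but its validity has been questioned (see [Ha, Section 5]). We do not use it, and both of our main inequalities go beyond what the conjecture asserts.

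In Section 2, we find the optimal form of Bohr's first estimate. If $X$ is even, $\tau(X)\ne0$ and $\pi_1(X)$ is not large, then
$$\tfrac54|\tau(X)|\le e(X)-2=b_2(X)-2b_1(X)$$
(Theorem 1). In particular the conjecture holds for all these groups, which include the amenable ones. Bohr's estimate gives this only when $b_1(X)>0$.

In Sections 3 and 4, we turn to the second estimate. Kato [Ka] has proposed that it should hold without residual finiteness. We prove
$$\tfrac54|\tau(X)|\le b_2^{(2)}(X)$$
for every even 4–manifold with sofic fundamental group (Theorem 3). In place of finite coverings we use approximate coverings, which have a small boundary. To close them up, we show that some multiple of a spin 3–manifold of bounded geometry has a spin filling whose Betti numbers are linear in the volume of that multiple (Theorem 2).

In Section 5, we apply these results to Bohr's group invariant $r$ and answer his question by showing that $r(\mathbb Z^3)=2$. We do not settle the $\frac54$–conjecture for general large groups, nor the $L^2$–estimate for non–sofic groups.

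## 2. Cyclic coverings

The idea of this section is that a group of symmetries of order $2^s$ improves Furuta's inequality by $s$. This was discovered by Bryan [Br] for manifolds with $b_1=0$. We adapt his computation to a tower of cyclic coverings, in which a failure of our estimate would keep the excess in Furuta's inequality bounded.

Let $X$ be a 4–manifold and $\phi:\pi_1(X)\to\mathbb Z$ an epimorphism. Denote the associated infinite cyclic covering by $X_\infty$ and the $n$–fold cyclic covering by $X_n$. Let $\rho(\phi)$ be the rank of $H_1(X_\infty;\mathbb Q)$ over $\mathbb Q[t^{\pm1}]$.

**Lemma 1:** *Put $\beta=\frac12(e(X)+\tau(X))+\rho(\phi)$. There is an integer $c\geq 0$ such that $b_2^+(X_n)=n\beta+c$ for all sufficiently large powers $n$ of two.*

*Proof.* Let $T$ be the torsion submodule of $H_1(X_\infty;\mathbb Q)$, which has finite dimension. The Wang sequence gives $b_1(X_n)=1+n\rho(\phi)+c_n$, where $c_n=\dim T/(t^n-1)T$. Along the powers of two, $c_n$ is non–decreasing and bounded, hence eventually constant. Now use $b_2^+=\frac12(e+\tau)-1+b_1$. □

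We recall what we need from Seiberg–Witten theory. Let a finite group $H$ act freely on a 4–manifold $M$, and pull back a metric and a spin structure from $M/H$. Put $G=Pin(2)\times H$. Consider the monopole map
$$(\psi,a)\longmapsto (D\psi+a\psi,\ d^+a-q(\psi))$$
on pairs consisting of a positive spinor and a *coexact* imaginary 1–form. It is $G$–equivariant, it is a compact perturbation of the Fredholm operator $D\oplus d^+$, and preimages of bounded sets are bounded [BF]. As the harmonic 1–forms are left out, no assumption on $b_1(M)$ is needed.

Take a finite dimensional approximation [Fu, BF] and smash it with itself. This gives a pointed $G$–map $f:S^V\to S^W$ with $f(0)=0$, where $V$ and $W$ are complex representations and
$$V-W=\mathbb C^2\otimes\operatorname{ind}D-\tilde{\mathbb C}\otimes H^+(M). \tag{2}$$
Here $\mathbb C^2$ is the standard representation of $Pin(2)\subset SU(2)$, and $\tilde{\mathbb C}$ is the sign representation of $Pin(2)/S^1$. As representations of $Pin(2)$, both $V$ and $W$ are sums of copies of these two.

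Let $\alpha\in R(G)$ be the $K$–theoretic degree of $f$. By tom Dieck's character formula ([tD], see also [Br]),
$$\operatorname{tr}_g\alpha=\begin{cases}0&\text{if }\dim V^g\ne\dim W^g,\\[2pt] \det(1-g|W)/\det(1-g|V)&\text{if }V^g=W^g=0.\end{cases} \tag{3}$$

**Lemma 2:** *If $X$ is spin and $\tau(X)\ne0$, then every epimorphism $\phi:\pi_1(X)\to\mathbb Z$ satisfies*
$$\tfrac54|\tau(X)|<e(X)+2\rho(\phi).$$

*Proof.* Orient $X$ so that $\tau(X)=-16k$ with $k>0$. In the notation of Lemma 1, the claim is that $\beta>2k$. Applying (1) to $X_n$ gives $n\beta+c>2kn$ for all large powers $n$ of two, so $\beta\ge2k$.

Assume that $\beta=2k$. Choose a power $n_0$ of two such that $b_2^+(X_n)=2kn+c$ for all powers of two $n\ge n_0$. Fix $s\ge c$, let $M=X_{2^sn_0}$, and let $H=\mathbb Z_{2^s}$ be the group of the covering $M\to X_{n_0}$. Since $H$ acts freely, the index theorem gives $\operatorname{ind}D=2kn_0\,\mathbb C[H]$. We compute the character of $\alpha$ on each component of $G$.

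Let $g=(z,h)$, where $z\in S^1$ has infinite order. Then $g$ has no fixed vectors in the first term of (2). Its fixed space in the second term has dimension $b_2^+(M/\langle h\rangle)>0$. Hence $\operatorname{tr}_g\alpha=0$, and by continuity the character vanishes on $S^1\times H$.

Every other element of $G$ is conjugate to some $g=(j,h)$. Suppose first that $h$ has order $d>1$, so that $M/\langle h\rangle=X_n$ with $n=2^sn_0/d$. The fixed space of $g$ in the second term of (2) is the $(-1)$–eigenspace of $h$ on $H^+(M)$. It has dimension
$$b_2^+(X_{2n})-b_2^+(X_n)=2kn.$$
On the other hand, $j$ has eigenvalues $\pm i$ on $\mathbb C^2$, and every $d$–th root of unity occurs $2kn$ times as an eigenvalue of $h$ on $\operatorname{ind}D$. So the fixed space in the first term has dimension $0$ if $d=2$, and $4kn$ if $d\ge4$. In both cases $\dim V^g\ne\dim W^g$, and the trace is zero.

Finally, $g=(j,1)$ has no fixed vectors, and $1-j$ has determinant $2$ on both $\mathbb C^2$ and $\tilde{\mathbb C}$. By (3),
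$$\operatorname{tr}_g\alpha=2^{\,b_2^+(M)-\dim\operatorname{ind}D}=2^c.$$
Thus the character equals $2^c$ on one of the $2^{s+1}$ components of $G$ and vanishes on the others. Its average $2^{c-s-1}$ is the multiplicity of the trivial representation in $\alpha$. This is not an integer, a contradiction. □

**Theorem 1:** *Let $X$ be an even 4–manifold with $\tau(X)\ne0$. Suppose that $\pi_1(X)$ is not large, or that it has a subgroup of finite index which maps onto $\mathbb Z$ with finitely generated kernel. Then*
$$\tfrac54|\tau(X)|\le e(X)-2=b_2(X)-2b_1(X).$$

*Proof.* Both $e(X)$ and $\frac54|\tau(X)|$ are even integers, so it suffices to prove $\frac54|\tau(X)|<e(X)$. This inequality can be checked on a finite covering, and both hypotheses pass to subgroups of finite index. By [Bo, Theorem 1] we may therefore assume that $X$ is spin.

In the second case, we may also assume that there is an epimorphism $\phi:\pi_1(X)\to\mathbb Z$ with finitely generated kernel. Then $\rho(\phi)=0$ and Lemma 2 applies.

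Now suppose that $\pi_1(X)$ is not large. If $b_1(X)=0$, then $e(X)=b_2(X)+2$ and we use (1). Otherwise choose any epimorphism $\phi$ onto $\mathbb Z$. By a theorem of Howie ([Ho, Theorem A], see also [Bu]), a finitely presented group with an epimorphism $\phi$ onto $\mathbb Z$ such that $\rho(\phi)>0$ is large. So $\rho(\phi)=0$, and Lemma 2 applies again. □

**Corollary 1:** *The $\frac54$–conjecture holds whenever the fundamental group is amenable, or contains no free group of rank two, or is the fundamental group of a closed hyperbolic 3–manifold.*

*Proof.* In the first two cases the group is not large. In the third case, a finite covering of the 3–manifold fibres over the circle [Ag]. □

**Remark 1:** Theorem 1 is sharp. If $E$ is the Enriques surface, equality holds for $E$, $E\#E$, $K3\#(S^1\times S^3)$ and $K3\#T^4$, all of which have amenable fundamental group. The examples $T^4$ and $K3\#2(S^1\times S^3)$ show that the conditions on the signature and on the group cannot be dropped.

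## 3. Spin fillings of 3–manifolds

Gromov asked whether a null–cobordant manifold of bounded geometry has a filling of linear volume. A quadratic bound in dimension three is proved in [CT], and almost linear bounds in [CDMW]; see also [Lim] for recent work on bordisms over groups. Our application needs a bound which is exactly linear. However, we only have to control Betti numbers, and we may pass to multiples.

In this section, 3–manifolds are closed and oriented, and manifolds may be disconnected. We pass freely between smooth and PL structures. We write $mY$ for the disjoint union of $m$ copies of $Y$, and $b(W)$ for the sum of the rational Betti numbers of $W$.

**Definition 1:** *For a spin 3–manifold $Y$, let $\|Y\|$ be the infimum of $b(W)/m$ over all $m\ge1$ and all compact spin 4–manifolds $W$ with spin boundary $mY$.*

This number is finite, since $\Omega_3^{Spin}=0$.

**Lemma 3:** *We have $\|{-Y}\|=\|Y\|$, $\|kY\|=k\|Y\|$ and $\|Y\sqcup Y'\|\le\|Y\|+\|Y'\|$. Moreover*
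$$\|Y\|\le\|Y\sqcup-Y'\|+3\|Y'\|.$$
*In particular, $\|Y\|\le b(V)+3\|Y'\|$ for every spin cobordism $V$ between $Y$ and $Y'$.*

*Proof.* The first three statements follow by taking disjoint unions and reversing orientations. For the fourth, glue a filling $W$ of $m(Y\sqcup-Y')$ to a filling $W'$ of $mY'$. By Mayer–Vietoris and Lefschetz duality,
$$b(W\cup W')\le b(W)+b(W')+b(\partial W')\le b(W)+3b(W').\qquad\square$$

We first treat the coverings of a fixed manifold. The device of a bordism to an end on which a given covering is trivial is taken from Cha [Ch].

**Lemma 4:** *Let $M$ be a connected 3–manifold. There is a constant $C$ such that $\|A\|\le Cn$ for every $n$–fold covering $A\to M$ and every spin structure on $A$.*

*Proof.* All implied constants will depend only on $M$. Fix a spin structure and a triangulation of $M$. Put $P=A\sqcup-nM$ and let $f:P\to M$ be the projection. We first construct a spin cobordism $V$ from $4P$ to some $P'$, and an extension $F:V\to M$ of $f$, such that

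1. $V$ is obtained from $4P\times[0,1]$ by attaching $O(n)$ handles, and
2. $F(P')$ lies in a disjoint union of balls.

The triangulation gives a handle decomposition of $M$ with one handle $h_\sigma=D_\sigma\times D^{3-\dim\sigma}$ for each simplex $\sigma$, where $D_\sigma$ is a disc in $\sigma$. Let $M_k$ be the union of the handles of index at least $k$. Starting with $P_0=P$, we construct spin 3–manifolds $P_k$ with maps to $M_k$. Over each $h_\sigma\subset M_k$, the map will be the product of a map $S_\sigma\to D_\sigma$ with the identity of $D^{3-\dim\sigma}$.

Suppose $P_k$ is given, where $k\le2$, and let $\dim\sigma=k$. Then $S_\sigma$ is a closed spin $k$–manifold. If $k=0$, it consists of $n$ positive and $n$ negative points, so it bounds a union $N_\sigma$ of $n$ arcs. If $k=1$ or $2$, we first replace $P_k$ by $2P_k$. A spin circle is determined by its bordism class, and a connected spin surface by its genus and bordism class. These classes have order at most two, so $S_\sigma\cong-S_\sigma$. Hence $2S_\sigma$ is the spin boundary of $N_\sigma=S_\sigma\times[0,1]$.

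In each case, extend the map to $N_\sigma\to D_\sigma$. For all $k$–simplices $\sigma$, attach $N_\sigma\times D^{3-k}$ along $\partial N_\sigma\times D^{3-k}$ to the top of the product cobordism. The result is a spin cobordism over $M$ whose upper end $P_{k+1}$ maps to $M_{k+1}$. The product structures persist. For a simplex $\sigma'$ of larger dimension, $S_{\sigma'}$ (doubled if $k>0$) acquires one piece $N_\sigma\times D^{\dim\sigma'-k-1}$ for each $k$–face $\sigma$.

For an edge $\sigma$, the 1–manifold $S_\sigma\subset P_1$ is therefore made of $4n$ arcs. For a triangle $\sigma$, the surface $S_\sigma\subset P_2$ is made of $4n$ discs, $6n$ bands and some annuli. It has at most $4n$ components and Euler characteristic $-2n$. Hence every pair $(N_\sigma,\partial N_\sigma)$ has a handle decomposition with $O(n)$ handles. Stacking four copies of the first cobordism, two of the second and one of the third gives $V$, with $P'=P_3$.

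The spin structure on $A$ differs from the one pulled back from $M$ by a class in $H^1(A;\mathbb Z_2)$. Let $A'\to A$ be the corresponding double covering. Choose a finite covering $B\to M$ over which $A'\to M$ becomes trivial, and let $m$ be its degree. Then $A\times_MB\cong nB$ as spin manifolds. So the pullback $f^*B$ is $nB\sqcup-nB$, which bounds $nB\times[0,1]$, and $\|f^*B\|=O(mn)$.

By property 2, the pullback $F^*B$ is a spin cobordism from $4f^*B$ to $mP'$. By property 1, it has the homotopy type of a complex with $O(mn)$ cells. Lemma 3 gives $m\|P'\|=O(mn)$, so the degree $m$ cancels and $\|P'\|=O(n)$. Using $V$ we obtain $\|P\|=O(n)$, and finally $\|A\|\le\|P\|+3n\|M\|=O(n)$. □

**Theorem 2:** *For every $d$ there is a constant $C$ with the following property. If a spin 3–manifold $Y$ is triangulated with $n$ tetrahedra, and each vertex lies in at most $d$ of them, then $\|Y\|\le Cn$.*

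*Proof.* We reduce to Lemma 4 in three steps, using Lemma 3 throughout. Implied constants depend only on $d$.

*Step 1: Balancing the links.* A barycentric subdivision changes $n$ and $d$ by bounded factors. So we may assume that the vertices are coloured by $0,1,2,3$, with all four colours on each tetrahedron. The link of a vertex is then an oriented, coloured, triangulated 2–sphere, and there are finitely many possible isomorphism types $S$.

Let $v(Y)$ be the vector whose $S$–entry is the number of vertices with link $S$ minus the number with link $-S$. It is additive and changes sign with the orientation. As $Y$ runs through all such coloured 3–manifolds, the vectors $v(Y)$ thus form a finitely generated free abelian group. Fix manifolds representing a basis, and spin structures on them. After adding $O(n)$ copies of these and their negatives to $Y$, we may assume that $v(Y)=0$.

*Step 2: Removing the vertices.* Write $S^3=\Delta_+\cup\Delta_-$ as the double of a coloured tetrahedron, and let $R$ be the reflection exchanging the two halves. Map each tetrahedron of $Y$ to $\Delta_+$ or $\Delta_-$, preserving colours and orientation. This gives Alexander's covering $Y\to S^3$, of degree $O(n)$ and branched over the 1–skeleton. Along the edges, its branching indices are at most $d$.

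Remove small $R$–invariant balls around the four vertices of $S^3$, and remove their preimages from $Y$. Glue two copies of the punctured sphere, both with their given orientation, by the map $R$ on the boundary. We obtain a fixed 3–manifold $M'$, in which the six edges have closed up to a link.

Since $v(Y)=0$, we can match the vertices of $Y$ with those of a second copy so that the links of matched vertices are related by isomorphisms preserving colours and reversing orientation. These isomorphisms cover $R$. Using them to glue the two punctured copies of $Y$, we get a covering $Y'\to M'$ branched along the link, with indices at most $d$. The manifold $Y'$ is the upper end of a cobordism made by attaching $O(n)$ 1–handles to $2Y\times[0,1]$, and the spin structure extends over these. So $b(Y')=O(n)$, and it suffices to show that $\|Y'\|=O(n)$.

*Step 3: Removing the branching.* Let $E\subset M'$ be the exterior of the link, with boundary tori identified with $\partial D^2\times S^1$. Put $\ell=2\cdot d!$, and let $\Sigma$ be a 2–sphere with $\ell$ holes. Take $\ell$ copies of $E$. For each of the six boundary tori $T$, glue one copy of $\Sigma\times S^1$ to the $\ell$ copies of $T$, in place of the $\ell$ solid tori $D^2\times S^1$. The resulting closed manifold $M$ depends only on $d$.

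The manifold $Y'$ is the union of an unbranched covering $\tilde E$ of $E$ and $O(n)$ solid tori. Let $U$ be one of these. Its boundary covers some $T$ and corresponds to a subgroup
$$\Lambda=\langle p\mu,\ a\mu+a'\lambda\rangle\subset H_1(T),\qquad 0\le a<p\le d,\quad a'\ge1.$$
Here $\mu,\lambda$ are the meridian and longitude, and $p\mu$ is the meridian of $U$. Note that $\ell\mu\in2\Lambda$.

The only relation among the $\ell$ boundary classes in $H_1(\Sigma)$ is that their sum is zero. So there is a homomorphism
$$\kappa:\pi_1(\Sigma\times S^1)\to H_1(T)/\langle\ell\mu\rangle$$
which is the natural projection on every boundary torus. The subgroup $\kappa^{-1}(\Lambda/\langle\ell\mu\rangle)$ defines a covering $Q_U\to\Sigma\times S^1$ with boundary $\ell\,\partial U$. Gluing all the $Q_U$ to $\ell\tilde E$ produces an unbranched covering $A\to M$ of degree $O(n)$.

We check that the spin structure of $\ell\tilde E$ extends over $Q_U$. Restrict a spin structure from $S^2\times S^1$ to $\Sigma\times S^1$ and pull it back to $Q_U$. It induces the same spin structure on all $\ell$ copies of $\partial U$, and this differs from the given one by a homomorphism $\epsilon:\Lambda\to\mathbb Z_2$. Since $\ell\mu\in2\Lambda$, the class $\epsilon\circ\kappa\in H^1(Q_U;\mathbb Z_2)$ is defined. Twisting by it gives the required extension.

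Consider the closed spin manifold $\hat Q_U=Q_U\cup-\ell U$. The manifold $Q_U$ is the mapping torus of a deck transformation of the $p$–fold cyclic covering of $\Sigma$, and the meridians of the copies of $U$ are the boundary circles of a fibre. Hence the diffeomorphism type of $\hat Q_U$ depends only on $p$ and $a$, and not on $a'$. Only finitely many spin manifolds $\hat Q_U$ can occur, so $\|\hat Q_U\|$ and $b(\hat Q_U)$ are bounded.

Join each copy of $U$ in $\ell Y'$ to the corresponding copy of $-U$ in $\hat Q_U$ by attaching $U\times[0,1]$. This gives a spin cobordism from $\ell Y'\sqcup\bigsqcup_U\hat Q_U$ to $A$ with total Betti number $O(n)$. Lemma 4 gives $\|A\|=O(n)$, and therefore $\|Y'\|=O(n)$. □

## 4. Signature estimates for sofic groups

In this section, we replace the tower of finite coverings in [Bo, Theorem 5] by a sequence of manifolds with boundary, to which Theorem 2 can be applied.

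**Definition 2:** *A countable group $\Gamma$ is* **sofic** *if there are finite sets $\Omega_i$ and maps $\theta_i:\Gamma\to Sym(\Omega_i)$ with the following properties. For all $g,h$, the proportion of $\omega\in\Omega_i$ with $\theta_i(gh)\omega=\theta_i(g)\theta_i(h)\omega$ tends to one. For $g\ne1$, the proportion of fixed points of $\theta_i(g)$ tends to zero.*

Amenable groups, residually finite groups and subgroups of sofic groups are sofic.

For a self–adjoint equivariant operator $A$ on a finitely generated Hilbert $\Gamma$–module, let $d_+(A)$, $d_-(A)$ and $d_0(A)$ be the von Neumann dimensions of its positive, negative and zero spectral subspaces. Put $\operatorname{sign}A=d_+(A)-d_-(A)$. The next lemma allows us to compute signatures from local data, following an idea of Ranicki and Sullivan [RS]. It includes the case of trivial $\Gamma$.

**Lemma 5:** *Let $\delta:C\to C'$ be a morphism of finitely generated Hilbert $\Gamma$–modules, $Q$ a self–adjoint endomorphism of $C$, and $Q_0$ its compression to $\ker\delta$. Then*
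$$A=\begin{pmatrix}Q&\delta^*\\ \delta&0\end{pmatrix}$$
*satisfies $\operatorname{sign}A=\operatorname{sign}Q_0$.*

*Proof.* Let $u=\dim C-\dim\ker\delta$. The form defined by $A$ is non–negative on the sum of $C'$ and the non–negative spectral subspace of $Q_0$. This sum has codimension $u+d_-(Q_0)$, so $d_-(A)\le u+d_-(Q_0)$. Likewise $d_+(A)\le u+d_+(Q_0)$.

Projection to $C$ maps $\ker A$ into $\ker Q_0$ with kernel $\ker\delta^*$. Hence $d_0(A)\le d_0(Q_0)+\dim C'-u$. The three upper bounds add up to $\dim C+\dim C'$, so all three are equalities. □

**Lemma 6:** *Let $X$ be a spin 4–manifold and $\bar X\to X$ a regular covering with sofic group $\Gamma$. There are positive integers $n_i$ and compact spin 4–manifolds $Z_i$, possibly disconnected and with boundary, such that*
$$b_2(Z_i)/n_i\to b_2^{(2)}(\bar X;\Gamma),\qquad \tau(Z_i)/n_i\to\tau(X),\qquad \|\partial Z_i\|/n_i\to0.$$

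*Proof.* Triangulate $X$ and order its vertices. We can label the vertices of $\bar X$ by pairs $(v,g)$ with $g\in\Gamma$, so that the edges over an edge $u<v$ join $(u,g)$ to $(v,c_{uv}g)$ for some $c_{uv}\in\Gamma$.

Let $n_i=|\Omega_i|$. Define a complex $K_i$ with vertices $(v,\omega)$, $\omega\in\Omega_i$, and edges joining $(u,\omega)$ to $(v,\theta_i(c_{uv})\omega)$. A set of vertices spans a simplex if it lies over a simplex of $X$ and any two of its elements are joined by an edge. The projection $K_i\to X$ is injective on every closed star. Call a vertex *regular* if its closed star maps onto the closed star of its image.

Fix a radius. By Definition 2, for all but $o(n_i)$ points $\omega$, the rule $(u,g)\mapsto(u,\theta_i(g)\omega)$ identifies the ball of this radius around each $(v,1)$ with the ball around $(v,\omega)$. In particular, all but $o(n_i)$ vertices are regular.

Let $Z_i$ be the union of the dual cells of the regular vertices. It is a subcomplex of the barycentric subdivision of $K_i$. It lies in the union of the open stars of the regular vertices, on which the projection to $X$ is a local homeomorphism. Locally, $Z_i$ corresponds to a union of dual cells of vertices of $X$. Such a union is a regular neighbourhood of a full subcomplex, hence a submanifold with boundary. So $Z_i$ is a compact 4–manifold immersed in $X$, and it inherits a spin structure.

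Every point of $\partial Z_i$ lies in the dual cell of a vertex which is not regular. Thus $\partial Z_i$ has $o(n_i)$ tetrahedra, with vertex degrees bounded in terms of $X$. Theorem 2 gives $\|\partial Z_i\|=o(n_i)$.

The two remaining limits follow from Lück's approximation argument [Lu]; compare [ES] and [LS1]. Use the barycentric subdivisions, with vertices ordered by dimension. Let $A_i$ be the matrix of Lemma 5 for the coboundary $\delta:C^2(Z_i,\partial Z_i)\to C^3(Z_i,\partial Z_i)$ and the form
$$\langle Qx,y\rangle=(x\cup y+y\cup x)[Z_i,\partial Z_i].$$
Then $\operatorname{sign}A_i=\tau(Z_i)$. Let $A$ be the corresponding operator on the $\ell^2$–cochains of $\bar X$. By Lemma 5, $\operatorname{sign}A$ is the $L^2$–signature. This equals $\tau(X)$ by Atiyah's $L^2$–index theorem (see [LS2] for the simplicial formulation).

The $A_i$ are symmetric integer matrices of size $O(n_i)$ and uniformly bounded norm. A diagonal entry of $A_i^k$ depends only on a bounded neighbourhood of the corresponding simplex. Hence $\operatorname{tr}(A_i^k)/n_i\to\operatorname{tr}_\Gamma(A^k)$ for every $k$, and the normalized spectral measures converge weakly.

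The product of the non–zero eigenvalues of $A_i$ is a non–zero integer. So only $O(n_i/|\log\epsilon|)$ eigenvalues have absolute value in $(0,\epsilon)$, uniformly for small $\epsilon$. It follows that $d_\pm(A_i)/n_i\to d_\pm(A)$ and $d_0(A_i)/n_i\to d_0(A)$. This proves $\tau(Z_i)/n_i\to\tau(X)$. The same argument applies to the Laplacian on $C^2(Z_i,\partial Z_i)$, whose kernel has dimension $b_2(Z_i)$, and gives the first limit. □

**Theorem 3:**

1. *If $X$ is a spin 4–manifold and $\bar X\to X$ is a regular covering with sofic group $\Gamma$, then $\frac54|\tau(X)|\le b_2^{(2)}(\bar X;\Gamma)$.*
2. *If $X$ is an even 4–manifold with sofic fundamental group, then*
$$\tfrac54|\tau(X)|\le b_2^{(2)}(X),$$
*where $b_2^{(2)}(X)$ is the second $L^2$–Betti number of the universal covering.*

*Proof.* Take $Z_i$ as in Lemma 6. There are integers $m_i\ge1$ and compact spin manifolds $W_i$ with $\partial W_i=-m_i\partial Z_i$ and $b(W_i)=o(m_in_i)$. Consider the closed spin manifolds $\hat Z_i=m_iZ_i\cup W_i$. Mayer–Vietoris and Novikov additivity give
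$$b_2(\hat Z_i)\le m_ib_2(Z_i)+3b(W_i),\qquad |\tau(\hat Z_i)-m_i\tau(Z_i)|\le b(W_i).$$
Applying (1) to the components of non–zero signature, we find $\frac54|\tau(\hat Z_i)|\le b_2(\hat Z_i)$. Dividing by $m_in_i$ and passing to the limit proves the first assertion.

For the second, pass to a finite spin covering. Its fundamental group is sofic, and both sides of the inequality are multiplied by the degree. □

**Remark 2:** The same proof works for any constant $\gamma$ such that $\gamma|\tau|\le b_2$ holds for all spin 4–manifolds. In particular, the $\frac{11}8$–conjecture implies its own $L^2$–version for sofic groups.

**Corollary 2:** *Let $X$ be an even 4–manifold whose fundamental group $\Gamma$ is infinite and sofic. Then*
$$\tfrac54|\tau(X)|\le e(X)+2b_1^{(2)}(\Gamma).$$
*In particular, the $\frac54$–conjecture holds for $X$ if $b_1^{(2)}(\Gamma)<b_1(\Gamma)$.*

*Proof.* We have $e(X)=b_2^{(2)}(X)-2b_1^{(2)}(\Gamma)$. Under the last hypothesis we obtain $\frac54|\tau(X)|<b_2(X)+2$, and both sides are even integers. □

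**Example 1:** For $k\ge2$, let
$$\Gamma_k=\langle a,b,t_1,\dots,t_k\mid bab^{-1}=a^2,\ t_1at_1^{-1}=\dots=t_kat_k^{-1}=b\rangle.$$
This is an iterated HNN extension of the solvable Baumslag–Solitar group $BS(1,2)$ over infinite cyclic subgroups. Hence it is sofic [CD], and $b_1^{(2)}(\Gamma_k)=0$ by Mayer–Vietoris. So $\frac54|\tau(X)|\le e(X)$ for every even 4–manifold with this fundamental group.

In a finite quotient of $\Gamma_k$, the elements $a$ and $b$ have the same order $n$. Then $n$ divides $2^n-1$, which forces $n=1$. Thus every finite quotient factors through the free group on the $t_i$, and a subgroup of index $m$ has first Betti number at least $m(k-1)+1$. Applying (1) to finite coverings therefore bounds $\frac54|\tau|-e$ by no less than $2k-4$. The $\frac54$–conjecture itself would only give the bound $2k-2$.

## 5. Applications to the invariant $r$

For a finitely presentable group $\Gamma$, Bohr [Bo] defines $r(\Gamma)$ as the minimum of $e(X)-\frac54|\tau(X)|$ over all even 4–manifolds with fundamental group $\Gamma$. The Hausmann–Weinberger invariant $q(\Gamma)$ is the minimum of $e(X)$ over all 4–manifolds with this group. We write $\operatorname{def}(\Gamma)$ for the deficiency.

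**Proposition 1:** *Let $\Gamma$ be a finitely presentable group.*

1. *If $\Gamma$ is not large, then $r(\Gamma)\ge\min\{2,q(\Gamma)\}$.*
2. *We have $r(\mathbb Z^3)=2$.*
3. *If $\Gamma$ is infinite and sofic, then $-2b_1^{(2)}(\Gamma)\le r(\Gamma)\le2-2\operatorname{def}(\Gamma)$. In particular $r(\Gamma_k)=0$ for the groups of Example 1.*

*Proof.* 1. If $\tau(X)\ne0$, use Theorem 1. If $\tau(X)=0$, use $e(X)\ge q(\Gamma)$.

2. It is known that $q(\mathbb Z^3)=2$ and $r(\mathbb Z^3)\le2$, see [Bo, Section 4]. Now apply the first assertion.

3. The lower bound is Corollary 2. For the upper bound, embed a presentation complex of maximal deficiency in $\mathbb R^5$. The boundary of a regular neighbourhood is spin, with $\tau=0$ and $e=2-2\operatorname{def}(\Gamma)$. The given presentation of $\Gamma_k$ has deficiency one. □

**Remark 3:** The value $r(\mathbb Z^3)$ can also be obtained by applying [HLSX] to a covering of degree eight. An improvement of (1) by a bounded amount cannot replace Lemma 2 in general, because the constant $c$ of Lemma 1 may be arbitrarily large.

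Finitely presented non–sofic groups are now known to exist, by work of OpenAI (see [FF]). Our method does not apply to their universal coverings.

**Question:** Does $\frac54|\tau(X)|\le b_2^{(2)}(X)$ hold for every even 4–manifold?

## References

[Ag] I. Agol, *The virtual Haken conjecture*, Doc. Math. 18 (2013).

[BF] S. Bauer, M. Furuta, *A stable cohomotopy refinement of Seiberg–Witten invariants I*, Invent. Math. 155 (2004).

[Bo] C. Bohr, *On the signatures of even 4–manifolds*, arXiv:math/0002151.

[Br] J. Bryan, *Seiberg–Witten theory and $\mathbb Z/2^p$ actions on spin 4–manifolds*, Math. Res. Lett. 5 (1998).

[Bu] J. O. Button, *Large groups of deficiency 1*, Israel J. Math. 167 (2008).

[CD] B. Collins, K. Dykema, *Free products of sofic groups with amalgamation over monotileably amenable groups*, Münster J. Math. 4 (2011).

[CDMW] G. Chambers, D. Dotterrer, F. Manin, S. Weinberger, *Quantitative null–cobordism*, J. Amer. Math. Soc. 31 (2018).

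[Ch] J. C. Cha, *A topological approach to Cheeger–Gromov universal bounds for von Neumann $\rho$–invariants*, Comm. Pure Appl. Math. 69 (2016).

[CT] F. Costantino, D. Thurston, *3–manifolds efficiently bound 4–manifolds*, J. Topol. 1 (2008).

[Do] S. K. Donaldson, *The orientation of Yang–Mills moduli spaces and 4–manifold topology*, J. Differential Geom. 26 (1987).

[ES] G. Elek, E. Szabó, *Hyperlinearity, essentially free actions and $L^2$–invariants. The sofic property*, Math. Ann. 332 (2005).

[FF] F. Fournier-Facio, *A torsion-free non-sofic group*, arXiv:2608.02025.

[Fu] M. Furuta, *Monopole equation and the $\frac{11}8$–conjecture*, Math. Res. Lett. 8 (2001).

[Ha] M. J. D. Hamilton, *On the conformal systoles of four–manifolds*, arXiv:math/0512127.

[HLSX] M. J. Hopkins, J. Lin, X. D. Shi, Z. Xu, *Intersection forms of spin 4–manifolds and the Pin(2)–equivariant Mahowald invariant*, arXiv:1812.04052.

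[Ho] J. Howie, *Free subgroups in groups of small deficiency*, J. Group Theory 1 (1998).

[Ka] T. Kato, *Covering monopole map and higher degree in non commutative geometry*, arXiv:1606.02402.

[Ki] J.-H. Kim, *On a proof of the $\frac{10}8$–conjecture*, arXiv:math/0007188; see also Math. Ann. 329 (2004).

[Lim] G. Lim, *Quantitative asphericalization and Gromov's linear bordism problem*, arXiv:2609.25116.

[LL] R. Lee, T.-J. Li, *Intersection forms of non–spin four manifolds*, Math. Ann. 319 (2001).

[LS1] W. Lück, T. Schick, *Approximating $L^2$–signatures by their compact analogues*, arXiv:math/0110328.

[LS2] W. Lück, T. Schick, *Various $L^2$–signatures and a topological $L^2$–signature theorem*, in: High–dimensional manifold topology, World Scientific, 2003.

[Lu] W. Lück, *Approximating $L^2$–invariants by their finite–dimensional analogues*, Geom. Funct. Anal. 4 (1994).

[RS] A. Ranicki, D. Sullivan, *A semi–local combinatorial formula for the signature of a $4k$–manifold*, J. Differential Geom. 11 (1976).

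[tD] T. tom Dieck, *Transformation groups and representation theory*, Lecture Notes in Math. 766, Springer, 1979.
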